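# Global Symmetry-Breaking Bifurcation for Two-Phase Lipid Bilayer Vesicles via Three Scalar Elliptic Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Healey and Dharmavaram obtained global branches of symmetric equilibria, bifurcating from the sphere, in a phase-field model for lipid-bilayer vesicles. We give a short proof of their theorem. Three linear scalar equations of second order are solved in turn, for the phase field, the bending moment and the shape. This defines a compact map whose fixed points are the equilibria, and the change of degree is read off from a $2\times2$ determinant. The proof needs no theory of elliptic systems or fourth-order operators, no spectral estimates and no continuation of the Fredholm index. It gives the global alternative in a weaker norm, and it covers symmetry groups that permit translations. We also correct the characteristic equation in the case where the sum of the bending moduli depends on the phase.

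*Mathematics Subject Classification* (2020): 35B32 · 47H11 · 58J55 · 74K25

## 1. Introduction

Two-phase vesicles are commonly modelled by coupling curvature elasticity to a Cahn–Hilliard energy on the unknown surface. The main result of Healey and Dharmavaram [6, Thm. 6.3, Prop. 6.6] is that equilibria with prescribed symmetry bifurcate from the homogeneous sphere in continua obeying the Rabinowitz alternative. Icosahedral branches were later computed in [15], and a related mechanochemical model is studied numerically in [9].

We know of no proof other than that in [6]. There the equations are expanded into a quasilinear system of orders two and four. A large spectral shift of the principal part is then inverted on each ball, using Agmon's estimates, the Douglis–Nirenberg estimates, Peetre's lemma and a homotopy of semi-Fredholm operators. One could instead use a degree for Fredholm maps [11], but the Fredholm and properness properties of that system would still have to be established. Here we never expand the system.

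In Section 2 we record the equations for radial graphs, the description used in [6] following [13]. Translations are removed by adding an artificial force that must vanish at every solution. This device is familiar from continuation in conservative systems, cf. [10].

Section 3 contains the simplification. We freeze the surface, in the manner of Leray and Schauder [8], and treat the bending moment as an intermediate unknown. The idea of building a compact map by solving a fourth-order equation as two successive second-order equations is used by Trudinger and Wang [14] for the affine mean curvature equation. Splitting into second-order equations is also standard in membrane computations, e.g., [2]. Our observation is that, if the phase field is updated first, all the coupling in the vesicle problem moves to the right-hand sides.

In Section 4 we linearize. In Section 5 we prove the theorem, working in fixed-point spaces as in [5], [6]. Section 6 contains two further remarks.

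Two formulas in [6] need correction. (We cite the arXiv version throughout and have not compared it with the journal version.) The sign of the term involving the Gaussian modulus $E$ is reversed in the shape equation. Our proof of the global theorem works for either sign, cf. Section 6. Also, a term proportional to $B'+E'$, where $B$ is the other bending modulus, is missing from the linearization. When $B+E$ is constant, our bifurcation condition is exactly that of [6]. Otherwise the condition printed there can select a point at which no bifurcation occurs, cf. Remark 4.2. We therefore prove the theorem, for general moduli, with the corrected condition.

**Notation**

For a closed surface $\Sigma$ with outward unit normal $\mathbf n$, we write $\mathbf L=-\nabla_\Sigma\mathbf n$, $H=\frac12\operatorname{tr}\mathbf L$, $K=\det\mathbf L$ and $\operatorname{Cof}\mathbf L=2H\mathbf 1-\mathbf L$. The gradient, covariant Hessian and Laplace–Beltrami operator are $\nabla_\Sigma$, $D^2_\Sigma$ and $\Delta_\Sigma$. Without a subscript they refer to the unit sphere $S^2$.

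All function spaces are over $S^2$, and $\alpha\in(0,1)$ is fixed. The Sobolev space $V:=W^{2,2}$ is an algebra. It embeds continuously in $C^{0,\alpha}$ and $W^{1,4}$, and compactly in $C^0$. We use the standard facts that a composition map $\phi\mapsto\eta(\phi)$ is

- of class $C^2$ on $C^0$, if $\eta\in C^2(\mathbb R)$;
- of class $C^2$ on $V$, if $\eta\in C^4(\mathbb R)$;
- of class $C^1$ on $C^{k,\alpha}$, if $\eta\in C^{k+2}(\mathbb R)$.

In each case it is bounded on bounded sets. The second fact follows from the first and the formula $D^2\eta(\phi)=\eta'(\phi)D^2\phi+\eta''(\phi)\nabla\phi\otimes\nabla\phi$.

## 2. Equilibrium Equations for Radial Graphs

Fix $\varepsilon>0$, a pressure $p\ge0$, a potential $W\in C^3(\mathbb R)$, and moduli $B,E\in C^4(\mathbb R)$ with $B>0$. We seek critical points $(\Sigma,\phi)$ of

$$U=\int_\Sigma\Big[B(\phi)H^2+E(\phi)K+\frac\varepsilon2|\nabla_\Sigma\phi|^2+W(\phi)-\gamma-\mu\phi\Big]ds-p\operatorname{vol}(\Sigma),\tag{2.1}$$

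where $\gamma,\mu\in\mathbb R$ are multipliers for the constraints

$$\int_\Sigma ds=4\pi,\qquad\int_\Sigma(\phi-\lambda)\,ds=0.\tag{2.2}$$

The mean phase $\lambda\in\mathbb R$ is the bifurcation parameter.

Let $\Sigma$ move with normal velocity $w$, and let $\phi$ change at rate $\psi$ along the normals. The classical variation formulas are

$$\begin{gathered}
\delta H=\tfrac12\Delta_\Sigma w+(2H^2-K)w,\qquad
\delta K=\operatorname{Cof}\mathbf L\cdot D^2_\Sigma w+2HKw,\\
\delta|\nabla_\Sigma\phi|^2=2\nabla_\Sigma\phi\cdot(\nabla_\Sigma\psi+w\mathbf L\nabla_\Sigma\phi),\qquad
\delta(ds)=-2Hw\,ds,\qquad\delta\operatorname{vol}=\int_\Sigma w\,ds.
\end{gathered}\tag{2.3}$$

Since $\operatorname{Cof}\mathbf L$ is divergence-free by the Codazzi equations, integration by parts gives

$$\delta U=\int_\Sigma(F_1\psi+F_2w)\,ds,\qquad F_1:=-\varepsilon\Delta_\Sigma\phi+f,\qquad F_2:=\Delta_\Sigma(B(\phi)H)+g,\tag{2.4}$$

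where

$$\begin{aligned}
f:={}&B'(\phi)H^2+E'(\phi)K+W'(\phi)-\mu,\\
g:={}&\operatorname{Cof}\mathbf L\cdot D^2_\Sigma E(\phi)+\varepsilon\big(\nabla_\Sigma\phi\cdot\mathbf L\nabla_\Sigma\phi-H|\nabla_\Sigma\phi|^2\big)\\
&+2B(\phi)H(H^2-K)-2H[W(\phi)-\gamma-\mu\phi]-p.
\end{aligned}\tag{2.5}$$

We take $\Sigma=\{e^{u(\mathbf x)}\mathbf x:\mathbf x\in S^2\}$ and pull all fields back to $S^2$. Put $\omega=(1+|\nabla u|^2)^{1/2}$. The area ratio is $J=e^{2u}\omega$, and the two fundamental forms are

$$e^{2u}(\mathbf 1+\nabla u\otimes\nabla u),\qquad e^u\omega^{-1}(D^2u-\mathbf 1-\nabla u\otimes\nabla u).$$

Hence

$$H=P_uu-q_u,\qquad q_u:=\frac{e^{-u}}{\omega},\qquad P_u:=\frac{q_u}2\Big(\mathbf 1-\frac{\nabla u\otimes\nabla u}{\omega^2}\Big)\cdot D^2.\tag{2.6}$$

The operator $P_u$ is elliptic, and its coefficients involve only $u$ and $\nabla u$. About $\mathbf n$, $\mathbf L$ and the coefficients of $\nabla_\Sigma$, $D_\Sigma^2$ and $\Delta_\Sigma$, we need only know that they are smooth functions of $(\mathbf x,u,\nabla u,D^2u)$.

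An *equilibrium* is a pair $(\lambda,v)$, with

$$v=(\phi,u,\gamma,\mu)\in X:=C^{2,\alpha}\times C^{4,\alpha}\times\mathbb R^2,$$

that satisfies $F_1=F_2=0$ and (2.2). On the unit sphere $\mathbf L=-\mathbf 1$. With $\Psi:=W+B+E$, we thus have the *trivial* equilibria

$$v_\lambda:=\big(\lambda,\ 0,\ W(\lambda)-\lambda\Psi'(\lambda)-p/2,\ \Psi'(\lambda)\big).\tag{2.7}$$

Fix a subgroup $\mathcal G\subset O(3)$, acting on functions by $u\mapsto u(\mathbf G^T\cdot)$. We call an equilibrium *centered* if

$$\mathbf c(u):=\frac3{4\pi}\int_{S^2}u\,\mathbf x\,ds=\mathbf 0.$$

For $\mathcal G$-invariant $u$, the vector $\mathbf c(u)$ is fixed by $\mathcal G$. Centering is therefore automatic when $\mathcal G$ fixes no nonzero vector, as is the case in [6, Thm. 6.3]. For the other groups it removes the translations, and only for them is the following lemma needed.

**Lemma 2.1.** *If $v\in X$ satisfies $F_1=0$ and $F_2+\mathbf c\cdot\mathbf n=0$ for a constant vector $\mathbf c$, then $\mathbf c=\mathbf 0$.*

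**Proof.** Translation with velocity $\mathbf c$ leaves $U$ unchanged. So the integral in (2.4) vanishes for $w=\mathbf c\cdot\mathbf n$ and $\psi=-\mathbf c\cdot\nabla_\Sigma\phi$. This holds for all smooth $(\phi,u)$, and hence for all $(\phi,u)\in C^2\times C^4$ by approximation. Under our hypotheses it reads $\int_\Sigma(\mathbf c\cdot\mathbf n)^2ds=0$. The normal of a closed surface takes every direction, so $\mathbf c=\mathbf 0$. □

## 3. Abstract Formulation

We need two textbook facts about scalar equations.

**Lemma 3.1.** (a) *For $u\in C^2$ and fixed $\kappa>0$, the operator $1-\kappa\Delta_\Sigma:V\to L^2$ is an isomorphism. Its inverse is uniformly bounded for $u$ in bounded subsets of $C^2$.*

(b) *Let $P=\mathbf a\cdot D^2+\mathbf b\cdot\nabla$, with $\mathbf a,\mathbf b\in C^{k,\alpha}$ and $\mathbf a$ positive definite. Then $1-P:C^{k+2,\alpha}\to C^{k,\alpha}$ is an isomorphism. For $k=0$, its inverse is bounded in terms of the ellipticity constant and the norms of the coefficients.*

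**Proof.** (a) The Riesz theorem gives a unique weak solution, with a bound in $W^{1,2}$. The metric is $C^1$, so the interior $W^{2,2}$ estimate [3, Thm. 8.8] applies in each chart.

(b) Evaluation at the extrema of $\psi$ gives $\sup|\psi|\le\sup|(1-P)\psi|$. With the interior Schauder estimate [3, Thm. 6.2], this gives the bound. For $P=\Delta$, solvability follows from (a) and interior regularity. The method of continuity [3, Thm. 5.2] extends it to general $P$, and [3, Thm. 6.17] covers $k>0$. □

Define the Banach space

$$Z:=\{(\phi,u,\gamma,\mu)\in C^0\times C^2\times\mathbb R^2:\ \phi\text{ and }u\text{ are }\mathcal G\text{-invariant}\}.$$

Given $(\lambda,v)\in\mathbb R\times Z$, we compute all geometric quantities from $u$. We then solve the following linear equations, in order, for $\tilde\phi$, $M$ and $\tilde u$:

$$(1-\varepsilon\Delta_\Sigma)\tilde\phi=\phi-f(\phi,u,\mu),\tag{3.1}$$

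$$(1-\Delta_\Sigma)M=B(\tilde\phi)H+g(\tilde\phi,u,\gamma,\mu)+\mathbf c(u)\cdot\mathbf n,\tag{3.2}$$

$$(1-P_u)\tilde u=u-q_u-M/B(\tilde\phi).\tag{3.3}$$

Note that $f$ contains no derivatives of the phase field, while $g$, which does, is evaluated at the smoother function $\tilde\phi$. Finally, we set

$$\mathcal K(\lambda,v):=\Big(\tilde\phi,\ \tilde u,\ \gamma-\int_{S^2}(J-1)\,ds,\ \mu-\int_{S^2}(\phi-\lambda)J\,ds\Big).\tag{3.4}$$

**Theorem 3.2.** *The map $\mathcal K:\mathbb R\times Z\to Z$ is of class $C^2$ and takes bounded sets to relatively compact sets. The solutions of $v=\mathcal K(\lambda,v)$ are exactly the centered, $\mathcal G$-invariant equilibria. On this set, $\mathbb R\times Z$ and $\mathbb R\times X$ induce the same topology and the same $C^1$ curves.*

**Proof.** *Compactness and smoothness.* The right side of (3.1) is in $C^0$, so $\tilde\phi\in V$. Then $D^2\tilde\phi\in L^2$ and $\nabla\tilde\phi\in L^4$, so the right side of (3.2) is in $L^2$, and $M\in V$. The right side of (3.3) is now in $C^{0,\alpha}$, and its coefficients are in $C^1$. So $\tilde u\in C^{2,\alpha}$.

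At each step the operator depends smoothly on $u\in C^2$, and hence so does its inverse. The right side is a $C^2$ function of the preceding data. The inverses and right sides are bounded on bounded sets. Thus $\mathcal K$ is a $C^2$ map into $V\times C^{2,\alpha}\times\mathbb R^2$, bounded on bounded sets, and this space embeds compactly in $C^0\times C^2\times\mathbb R^2$.

The action of $\mathbf G\in O(3)$ replaces $\Sigma$ by the congruent surface $\mathbf G\Sigma$, and $\mathbf c(u)$ by $\mathbf G\mathbf c(u)$. By uniqueness in (3.1)–(3.3), the construction commutes with this action. In particular, $\mathcal K$ takes values in $Z$.

*Regularity.* At a fixed point, $\phi=\tilde\phi\in V\subset C^{0,\alpha}$ and $u=\tilde u\in C^{2,\alpha}$. So (3.1) has coefficients and right side in $C^{0,\alpha}$. Lemma 3.1(b), with uniqueness in $V$, gives $\phi\in C^{2,\alpha}$. In the same way (3.2) then gives $M\in C^{2,\alpha}$. Applying Lemma 3.1(b) to (3.3), first with $k=1$ and then with $k=2$, gives $u\in C^{4,\alpha}$. Each step expresses an unknown, in the stronger norm, as a $C^1$ function of the quantities already controlled. This proves the last assertion of the theorem.

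*Equivalence.* When $\tilde\phi=\phi$ and $\tilde u=u$, equation (3.3) says $M=B(\phi)H$, by (2.6). Then (3.1) and (3.2) become $F_1=0$ and $F_2+\mathbf c(u)\cdot\mathbf n=0$, and Lemma 2.1 gives $\mathbf c(u)=\mathbf 0$. The last two components of (3.4) give (2.2). Conversely, at a centered equilibrium the triple $(\phi,B(\phi)H,u)$ solves (3.1)–(3.3), so $v$ is a fixed point by uniqueness. □

## 4. Linearized Problem

In this section $B$, $\Psi''$ and $\beta:=B'+E'$ are evaluated at $\lambda$. We perturb $v_\lambda$ in a smooth direction $z=(\vartheta,\upsilon,\varsigma,\xi)$. By (2.3),

$$\delta H=h:=\tfrac12(\Delta+2)\upsilon,\qquad\delta K=-2h.$$

At $v_\lambda$ we have $\operatorname{Cof}\mathbf L=-\mathbf 1$, $W-\gamma-\mu\lambda=p/2$ and $W'-\mu=-\beta$. The terms of $g$ containing $\varepsilon$ or $H^2-K$ are of second order. Hence the linearizations of $F_1$, of $F_2+\mathbf c(u)\cdot\mathbf n$ and of the constraints are

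$$\begin{aligned}
\mathcal L_1z&=-\varepsilon\Delta\vartheta+\Psi''\vartheta-2\beta h-\xi,\\
\mathcal L_2z&=(B\Delta-p)h-\beta(\Delta+2)\vartheta-2(\varsigma+\lambda\xi)+\mathbf c(\upsilon)\cdot\mathbf x,\\
\mathcal L_3z&=2\int_{S^2}\upsilon\,ds,\qquad\mathcal L_4z=\int_{S^2}\vartheta\,ds.
\end{aligned}\tag{4.1}$$

Let $\mathcal H_j$ be the space of $\mathcal G$-invariant spherical harmonics of degree $j$. Put $d_j=\dim\mathcal H_j$ and $k_j=j(j+1)$, and let

$$Z_0=\mathcal H_0\times\mathcal H_0\times\mathbb R^2,\qquad Z_j=\mathcal H_j\times\mathcal H_j\times\{0\}\quad(j\ge1).$$

The operator $\mathcal L=(\mathcal L_1,\dots,\mathcal L_4)$ preserves each $Z_j$. It is injective on $Z_0$, since $\mathcal Lz=0$ there gives successively $\vartheta=\upsilon=0$, $\xi=0$ and $\varsigma=0$. On $Z_j$, $j\ge1$, it consists of $d_j$ copies of the matrix

$$\begin{pmatrix}\varepsilon k_j+\Psi''&(k_j-2)\beta\\[2pt](k_j-2)\beta&\frac12(k_j-2)(k_jB+p)+\delta_{j1}\end{pmatrix}.\tag{4.2}$$

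The lower right entry is positive. The determinant is that entry times the *characteristic function*

$$\chi_j(\lambda):=\varepsilon k_j+\Psi''-\frac{2(k_j-2)\beta^2}{k_jB+p}.\tag{4.3}$$

When $\chi_j=0$, the null vector of (4.2) is $(1,\tau_j)$, where $\tau_1=0$ and $\tau_j=-2\beta/(k_jB+p)$ for $j\ge2$.

**Proposition 4.1.** *The compact operator $\mathcal A(\lambda):=D_v\mathcal K(\lambda,v_\lambda)$ commutes with the $L^2$-orthogonal projection onto each $Z_j$. For $j\ge1$,*

$$\det\big[(I-\mathcal A(\lambda))|_{Z_j}\big]=\big(r_j(\lambda)\chi_j(\lambda)\big)^{d_j},\tag{4.4}$$

*where $r_j$ is a positive $C^1$ function. The null space of $I-\mathcal A(\lambda)$ is spanned by the vectors $(\rho,\tau_j\rho,0,0)$ with $\rho\in\mathcal H_j$, $j\ge1$ and $\chi_j(\lambda)=0$.*

**Proof.** For smooth $v$, equations (3.1)–(3.3) can be rearranged as

$$\begin{aligned}
\phi-\tilde\phi&=(1-\varepsilon\Delta_\Sigma)^{-1}F_1(\phi,u,\mu),\\
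u-\tilde u&=(1-P_u)^{-1}\frac1{B(\tilde\phi)}(1-\Delta_\Sigma)^{-1}\big[F_2(\tilde\phi,u,\gamma,\mu)+\mathbf c(u)\cdot\mathbf n\big].
\end{aligned}$$

We differentiate at $v_\lambda$, where $F_1$ and the bracket vanish. For smooth $z$, the components of $y=(I-\mathcal A(\lambda))z$ are

$$\begin{aligned}
y_1&=(1-\varepsilon\Delta)^{-1}\mathcal L_1z,\\
y_2&=B^{-1}(1-\tfrac12\Delta)^{-1}(1-\Delta)^{-1}\big[\mathcal L_2z+\beta(\Delta+2)y_1\big],\\
y_3&=\mathcal L_3z,\qquad y_4=\mathcal L_4z.
\end{aligned}\tag{4.5}$$

So $I-\mathcal A(\lambda)$ preserves $Z_j$. There it equals $\mathcal L$ followed by a triangular matrix with positive diagonal. This gives (4.4) and the null space within each $Z_j$.

The span of the $Z_j$ is dense in $Z$, by polynomial approximation and averaging over the closure of $\mathcal G$. Hence $\mathcal A(\lambda)$ commutes with the projections. The null space, which is finite-dimensional, is therefore the sum of its parts in the $Z_j$. □

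**Remark 4.2.** The term $-2\beta h$ in (4.1) is absent from [6, (5.2)]. The characteristic function there is consequently $\varepsilon k_j+\Psi''$, which agrees with (4.3) if $B+E$ is constant or $j=1$.

In general the correction is necessary. Let $E$ be constant, and let $B\ge\varepsilon$ be affine, with slope $0<\beta<\varepsilon$, on the interval where $W''<0$. Let $\lambda_0$ be a simple zero of $\varepsilon k_\ell+\Psi''$ in that interval, with $\ell\ge2$. Then

$$\chi_j(\lambda_0)=\varepsilon(k_j-k_\ell)-\frac{2(k_j-2)\beta^2}{k_jB+p}.$$

The fraction lies in $[0,2\varepsilon)$ and is positive for $j=\ell$, while $|k_j-k_\ell|\ge4$ for all other $j\ge1$. So no $\chi_j(\lambda_0)$ vanishes, and $I-\mathcal A(\lambda_0)$ is invertible. By the implicit function theorem, no bifurcation occurs at $\lambda_0$.

## 5. Global Symmetry-Breaking Bifurcation

As in [6], we use the theorem of Rabinowitz [12], in the form given in [7, Thm. II.3.3]:

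> Let $\mathcal N:\mathbb R\times Z\to Z$ be a $C^1$ map taking bounded sets to relatively compact sets, with $\mathcal N(\lambda,0)=0$. Suppose that $I-D_z\mathcal N(\lambda,0)$ is invertible for $\lambda\ne\lambda_0$ near $\lambda_0$, and that its Leray–Schauder degree on the unit ball has opposite signs on the two sides of $\lambda_0$. Then $(\lambda_0,0)$ lies in the closure of $\{(\lambda,z):z=\mathcal N(\lambda,z),\ z\neq0\}$. Its component in that closure is unbounded or contains a point $(\lambda_*,0)$ with $\lambda_*\ne\lambda_0$.

Let $\ell\ge1$, let $\lambda_\ell$ be a zero of $\chi_\ell$, and assume that

$$d_\ell\text{ is odd},\qquad\chi_j(\lambda_\ell)\ne0\ \text{ for all }j\ge1\text{ with }j\ne\ell\text{ and }d_j>0.\tag{5.1}$$

By Proposition 4.1, this says that the null space has odd dimension and lies in $Z_\ell$. The hypothesis of [6, Thm. 6.3] is the case of dimension one.

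**Theorem 5.1.** *Assume (5.1), and suppose that $\chi_\ell$ changes sign at $\lambda_\ell$. Let $\mathcal S$ be the closure of the set of nontrivial, centered, $\mathcal G$-invariant equilibria. Then $(\lambda_\ell,v_{\lambda_\ell})\in\mathcal S$, and its connected component $\mathcal X_\ell$ in $\mathcal S$ has at least one of the following properties:*

(i) *$|\lambda|+\|\phi\|_{C^0}+\|u\|_{C^2}+|\gamma|+|\mu|$ is unbounded on $\mathcal X_\ell$;*

(ii) *$\mathcal X_\ell$ contains $(\lambda_*,v_{\lambda_*})$ for some $\lambda_*\ne\lambda_\ell$.*

*The sets $\mathcal S$ and $\mathcal X_\ell$ are the same in the topology of $\mathbb R\times Z$, that of $\mathbb R\times X$, and any topology between them.*

**Proof.** Write $Z=Z_\ell\oplus Z'$, where $Z'$ is the kernel of the projection onto $Z_\ell$. Both summands are invariant under $\mathcal A(\lambda)$. By (5.1), $I-\mathcal A(\lambda_\ell)$ is injective on $Z'$, and hence invertible there because $\mathcal A(\lambda_\ell)$ is compact. So for $\lambda$ near $\lambda_\ell$, the restriction of $I-\mathcal A(\lambda)$ to $Z'$ is invertible and has a constant degree $s=\pm1$.

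For such $\lambda\ne\lambda_\ell$, the product formula and (4.4) give

$$\deg\big(I-\mathcal A(\lambda)\big)=s\,\big(\operatorname{sign}\chi_\ell(\lambda)\big)^{d_\ell},$$

which changes sign at $\lambda_\ell$. Now apply the theorem of Rabinowitz to $\mathcal N(\lambda,z):=\mathcal K(\lambda,v_\lambda+z)-v_\lambda$, and use Theorem 3.2. □

In [6] the pair $(\phi,u)$ is measured in $C^{1,\alpha}\times C^{3,\alpha}$. This topology lies between ours, and (i) implies unboundedness in it. So Theorem 5.1 contains the alternative stated there.

The local description [6, Prop. 6.2] follows from the same determinant.

**Proposition 5.2.** *Assume (5.1) with $\mathcal H_\ell=\operatorname{span}\{\rho\}$, and suppose that $\chi_\ell'(\lambda_\ell)\ne0$. Put $\hat z=(\rho,\tau_\ell\rho,0,0)$. Near the bifurcation point, $\mathcal S$ is a $C^1$ curve in $\mathbb R\times X$, contained in $\mathcal X_\ell$, of the form*

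$$\lambda=\hat\lambda(t),\qquad v=v_{\hat\lambda(t)}+t\hat z+o(t),\qquad\hat\lambda(0)=\lambda_\ell.$$

*If $\ell$ is odd, then $\hat\lambda$ is even, so the bifurcation is a pitchfork.*

**Proof.** The map $\mathcal N$ is $C^2$, and $I-\mathcal A(\lambda_\ell)$ has null space $\operatorname{span}\{\hat z\}$ and range of codimension one. In this situation the Crandall–Rabinowitz theorem [1, Thms. 1.7, 1.18] gives the unique $C^1$ curve, with remainder $L^2$-orthogonal to $\hat z$, provided that $\mathcal A'(\lambda_\ell)\hat z$ is not in that range.

By Proposition 4.1 it suffices to check this in the plane $Z_\ell$. Let $Q(\lambda)$ be the restriction of $I-\mathcal A(\lambda)$ to $Z_\ell$. In a basis $\{\hat z,z'\}$, equation (4.4) gives at $\lambda_\ell$

$$0\ne(\det Q)'=\det(Q'\hat z,Qz').$$

So $Q'\hat z$ is not in $\operatorname{span}\{Qz'\}$, which is the range of $Q$. The resulting curve is $C^1$ in $\mathbb R\times X$ by Theorem 3.2.

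The inversion $\mathbf x\mapsto-\mathbf x$ preserves $Z$ and commutes with $\mathcal N$. For odd $\ell$ it sends $\hat z$ to $-\hat z$, so uniqueness gives $\hat\lambda(-t)=\hat\lambda(t)$. □

**Corollary 5.3** (cf. [6, Prop. 6.6]). *Let $\mathcal G$ be any of the isotropy subgroups listed for degree $\ell$ in [4, Ch. XIII, Thm. 9.9], including $O(2)^-$ for odd $\ell$. Suppose that $\chi_\ell$ changes sign at $\lambda_\ell$, and that no other $\chi_j$ with $d_j>0$ vanishes there. Then the conclusions of Theorem 5.1 hold, and so do those of Proposition 5.2 if the zero is simple. The condition on the other $\chi_j$ is automatic if $\beta(\lambda_\ell)=0$, in particular if $B+E$ is constant.*

**Proof.** The listed subgroups have $d_\ell=1$. If $\beta(\lambda_\ell)=0$, then $\chi_j(\lambda_\ell)=\varepsilon(k_j-k_\ell)\neq0$ for $j\ne\ell$. □

## 6. Concluding Remarks

In [6, (2.8), (2.12)], the first terms of $\delta K$ and of $g$ have the opposite sign to ours. One can check (2.3) on a translation of the unit sphere, for which it correctly gives $\delta K=-(\Delta+2)w=0$. The proof nevertheless covers the equations as printed. The null-space hypothesis of [6, Thm. 6.3] excludes invariant translations, so $d_1=0$ and $\mathbf c\equiv\mathbf 0$. Lemma 2.1 is then not needed, and Section 3 is unchanged. The triangular factor in (4.5) keeps its diagonal, and the lower left entry of (4.2) becomes $b_j:=(k_j-2)B'-(k_j+2)E'$. Theorem 5.1 follows word for word with

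$$\chi_j=\varepsilon k_j+\Psi''-\frac{2\beta b_j}{k_jB+p}\qquad(j\ge2).$$

This again reduces to $\varepsilon k_j+\Psi''$ when $B+E$ is constant.

For $\mathcal G=O(2)^-$, it is suggested in [6, Remark 6.7] that translations be removed by requiring $u(\mathbf e_3)=0$ at the north pole. To use that normalization, take $\mathbf c(u)=u(\mathbf e_3)\mathbf e_3$. The construction still commutes with $\mathcal G$, so Theorem 3.2 holds as before. The operator $\mathcal A(\lambda)$ changes by a term that takes values in $Z_1$ and vanishes on $Z_1$. Such a block-triangular change affects neither the invertibility nor the degree of $I-\mathcal A(\lambda)$, so Theorem 5.1 holds for this normalization too.

## References

[1] M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.

[2] C. M. Elliott and B. Stinner, Modeling and computation of two phase geometric biomembranes using surface finite elements, *J. Comput. Phys.* 229 (2010), 6585–6612.

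[3] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[4] M. Golubitsky, I. Stewart and D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. II, Springer, 1988.

[5] T. J. Healey, Global bifurcation and continuation in the presence of symmetry with an application to solid mechanics, *SIAM J. Math. Anal.* 19 (1988), 824–840.

[6] T. J. Healey and S. Dharmavaram, Symmetry-breaking global bifurcation in a surface continuum phase-field model for lipid bilayer vesicles, arXiv:1509.05074; *SIAM J. Math. Anal.* 49 (2017).

[7] H. Kielhöfer, *Bifurcation Theory*, 2nd ed., Springer, 2012.

[8] J. Leray and J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934), 45–78.

[9] A. Meiners and H. Uecker, Breathing and moving vesicles in a geometric mechanochemical model, arXiv:2609.09360.

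[10] F. J. Muñoz-Almaraz, E. Freire, J. Galán, E. Doedel and A. Vanderbauwhede, Continuation of periodic orbits in conservative and Hamiltonian systems, *Physica D* 181 (2003), 1–38.

[11] J. Pejsachowicz and P. J. Rabier, Degree theory for $C^1$ Fredholm mappings of index 0, *J. Anal. Math.* 76 (1998), 289–319.

[12] P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, *J. Funct. Anal.* 7 (1971), 487–513.

[13] A. E. Treibergs and S. W. Wei, Embedded hyperspheres with prescribed mean curvature, *J. Differential Geom.* 18 (1983), 513–521.

[14] N. S. Trudinger and X.-J. Wang, The affine Plateau problem, *J. Amer. Math. Soc.* 18 (2005), 253–289.

[15] S. Zhao, T. J. Healey and Q. Li, Direct computation of two-phase icosahedral equilibria of lipid bilayer vesicles, arXiv:1606.05827.
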